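\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{{\mathcal H}^{n-1}}
\newcommand{\leb}{{\mathcal L}^n}
\newcommand{\As}{{\mathcal A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\vskip10pt\noindent{\bf #1}}

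\begin{document}
\title{The sharp crack limit of phase-field fracture with the spectral energy split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Gamma$-limit of the phase-field model of brittle fracture based on the spectral split of Miehe, Welschinger and Hofacker, and of the no-tension model of Freddi and Royer-Carfagni. In every dimension, and without an $L^\infty$ bound on the displacement, the limit is Griffith's energy restricted to cracks which open in the normal direction. For clamped bodies and for convex specimens held by grips, we prove that minimizers converge, up to subsequences, to a minimizer of the limit energy, whose crack is closed in the body.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intr}
A cracked solid responds differently to tension and to compression: the lips of a crack may separate, but they cannot pass through each other. In the variational theory of Francfort and Marigo \cite{FM}, a displacement $u$ of a body $\Om\subset\R^n$, with strain $e(u)$ and discontinuity set $J_u$, has the {\it Griffith energy}
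\begin{equation}
\label{eq:griffith}
\int_\Om W(e(u))\,dx+\hn(J_u).
\end{equation}
Here $W(M)=\frac12\CC M:M$ is the energy density of linear elasticity, and the toughness is normalized to one. Computations usually rely on the regularization of Bourdin, Francfort and Marigo \cite{BFM}, modelled on that of Ambrosio and Tortorelli \cite{AT}. There the crack is replaced by a {\it phase field} $v$ with values in $[0,1]$, and $W$ is multiplied by $v^2$.
\par
Neither energy distinguishes tension from compression. The customary remedy is to write $W=W_++W_-$ and to let the phase field degrade only the first term, which gives
\begin{equation}
\label{eq:Feps}
\F_\eps(u,v):=\int_\Om\left[(v^2+\eta_\eps)W_+(e(u))+W_-(e(u))\right]dx+\int_\Om\left[\frac{V(v)}{\eps}+\eps|\nabla v|^2\right]dx.
\end{equation}
The parameter $\eps$ is the width of the diffuse crack, $\eta_\eps=o(\eps)$ is a residual stiffness, and typically $V(v)=(1-v)^2/4$. One of the most widely used choices is the {\it spectral split} of Miehe, Welschinger and Hofacker \cite{MWH},
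\begin{equation}
\label{eq:miehe}
W_\pm(M):=\frac\lambda2\left((\tr M)_\pm\right)^2+\mu|M_\pm|^2,
\end{equation}
where $\lambda\ge0$ and $\mu>0$ are the Lam\'e constants, and $M=M_+-M_-$ is the decomposition of $M$ according to the sign of its eigenvalues. A close relative is the {\it no-tension split} of Freddi and Royer-Carfagni \cite{FRC},
\begin{equation}
\label{eq:notension}
W_-(M):=\min_{P\ge0}W(M-P),\qquad W_+:=W-W_-.
\end{equation}
\par
The basic question about such a model is which theory of sharp cracks it approximates as $\eps\to0$. Without a split, the $\Gamma$-limit is \eqref{eq:griffith}. This was shown by Chambolle \cite{Ch} for bounded displacements, and then in greater generality by Iurlano \cite{Iu} and by Chambolle and Crismale \cite{CC}. For the volumetric-deviatoric split of \cite{AMM}, where $W_-$ depends only on $\tr M$, Chambolle, Conti and Francfort \cite{CCF} obtained \eqref{eq:griffith} with the constraint $[u]\cdot\nu_u\ge0$ on the jump, in the plane and for bounded displacements. A related planar density result, in which this constraint is kept outside a small part of the crack, can be found in \cite{ADF}. To our knowledge, the $\Gamma$-limit for \eqref{eq:miehe} and \eqref{eq:notension} has not been determined in any dimension $n\ge2$, even for bounded displacements. The lack of convergence results beyond the volumetric-deviatoric split is pointed out, for instance, in the introduction of \cite{MNVD}.
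\par
There is a natural candidate. Since $W_-$ is never degraded, only positive semidefinite strains can concentrate on a surface. This forces
\begin{equation}
\label{eq:modeI}
[u]=\alpha\,\nu_u\quad\text{with }\alpha\ge0,\qquad\text{$\hn$-a.e. on }J_u,
\end{equation}
so that cracks can open but cannot slide. The difficulty is to show that every such displacement is reached with energy \eqref{eq:griffith}. The available density theorems cut the body along many small auxiliary surfaces, on which the jump has no reason to satisfy \eqref{eq:modeI}.
\vskip10pt
In this paper we solve this problem. Our main result (Theorem \ref{thm:main}) is that, for every $n\ge2$ and every $\eta_\eps=o(\eps)$, the functionals \eqref{eq:Feps} $\Gamma$-converge in $L^2$ to the energy \eqref{eq:griffith} under the constraint \eqref{eq:modeI}. It applies to every split for which $W_-(M)$ is comparable to $|M_-|^2$, it allows for Dirichlet conditions, and it requires no $L^\infty$ bound. For a clamped body under a dead load (Theorem \ref{thm:min}) and for a convex specimen held by grips (Theorem \ref{thm:grips}), we also prove the convergence of minima and minimizers. We show moreover that the crack of every minimizer of the limit energy is closed in $\Om$, up to a negligible set. For the unconstrained energy, this last property is due to Conti, Focardi and Iurlano \cite{CFI} and to Chambolle, Conti and Iurlano \cite{CCI}.
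\par
The strategy is taken from the work of Giacomini and Paparini \cite{GP} on liquid crystal drops with inner boundaries. They need to regularize a discontinuous field without violating a constraint, in their case that of having unit length. Adapting a device of Braides and Chiad\`o Piat \cite{BrCh}, they freeze a large compact part of the jump set and minimize a penalized energy {\it within the constrained class}. The minimizer satisfies the constraint by construction. Regularity theory shows that its jumps lie in a closed set whose area equals its Minkowski content, and this set can then be thickened by means of the distance function. We apply this scheme to the constraint \eqref{eq:modeI} (Theorem \ref{thm:approx}).
\par
In \cite{GP} the necessary regularity theory was already available, whereas here it has to be developed. The key observation is that a displacement satisfying \eqref{eq:modeI} is a monotone map, up to an error in the strain which belongs to $L^2$. Monotone maps are locally bounded (see e.g. \cite{AA}), and a quantitative form of this fact gives a pointwise bound by a Riesz potential (Lemma \ref{lem:point}). The Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS} controls a displacement with a small crack only outside an exceptional set, and our bound controls it on that set as well. Competitors can therefore be built with smooth cut-off functions, which preserve \eqref{eq:modeI}, and the blow-up argument of De Giorgi, Carriero and Leaci \cite{DCL} goes through. The same bound yields compactness and controls the residual stiffness.
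\par
Section \ref{sec:prel} lists the known results that we use. The displacements and the energies are defined in Section \ref{sec:adm}, and the main theorems are stated in Section \ref{sec:main}. Section \ref{sec:tech} contains the estimates, the lower bound, the regularity of cracks and the density theorem, from which the main theorems are deduced in Section \ref{sec:proof}. Section \ref{sec:grips} deals with specimens held by grips.

\section{Notation and preliminaries}
\label{sec:prel}
Throughout, $n\ge2$ and
$$
q:=\frac{2n}{n-1}>2.
$$
We write $|A|$ or $\leb(A)$ for the Lebesgue measure of $A$, $B_r(x)$ for an open ball, and $B_r:=B_r(0)$. Matrices carry the Euclidean norm, $a\odot b:=\frac12(a\otimes b+b\otimes a)$, and $M\ge0$ means that the symmetric matrix $M$ is positive semidefinite. In that case $|M|\le\tr M$. For any symmetric $M$, the number $|M_-|$ is the distance of $M$ from the cone $\{P\ge0\}$, and $M\ge-|M_-|I$. We denote by $\rho_s$ a standard nonnegative mollifier supported in $B_s$. The constant $C$ may change from line to line.

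\subsection{Functions of bounded deformation}
\label{sec:bd}
Let $U\subseteq\R^n$ be open, and let $Eu$ be the symmetric part of the distributional gradient of $u\in L^1_{loc}(U;\R^n)$. The space $BD(U)$ consists of the integrable fields for which $Eu$ is a finite measure. Its bounded subsets are precompact in $L^1_{loc}$. The subspace $SBD(U)$ is defined by the condition
$$
Eu=e(u)\leb+E^ju,\qquad E^ju:=[u]\odot\nu_u\,\hn\lfloor J_u.
$$
Here $J_u$ is the jump set, which is countably $\hn$-rectifiable, $\nu_u$ is its normal, and $[u]=u^+-u^-$, with $u^+$ the trace on the side towards which $\nu_u$ points.
\par
We need the following facts from \cite{ACDM}. The density $e(u)$ vanishes a.e. on $\{u=0\}$. For a unit vector $\xi$ and $y\in\xi^\perp$, set $u^\xi_y(t):=u(y+t\xi)\cdot\xi$. A field $u\in BD(U)$ belongs to $SBD(U)$ if and only if, for every $\xi$, almost all the slices $u^\xi_y$ are in $SBV$. In this case $(u^\xi_y)'(t)=e(u)(y+t\xi)\xi\cdot\xi$ a.e., and
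\begin{equation}
\label{eq:slice}
\int_{\xi^\perp}\#J_{u^\xi_y}\,d\hn(y)=\int_{J_u\cap\{[u]\cdot\xi\ne0\}}|\nu_u\cdot\xi|\,d\hn.
\end{equation}

The next two statements are \cite[Theorem 1.1]{BCDM} and \cite[Theorem 4.1]{CCS}, in the special cases that concern us.

\begin{theorem}[\bf Closure in $SBD$]
\label{thm:bcdm}
Let $U$ be open and bounded. Let $u_k\in SBD(U)$ be bounded in $BD(U)$, with $u_k\to u$ in $L^1(U;\R^n)$ and $\sup_k\{\|e(u_k)\|_2+\hn(J_{u_k})\}<+\infty$. Then $u\in SBD(U)$, $e(u_k)\weak e(u)$ weakly in $L^2$, $E^ju_k\to E^ju$ weakly* as measures, and $\hn(J_u)\le\liminf_k\hn(J_{u_k})$.
\end{theorem}

\begin{theorem}[\bf Korn's inequality with a small jump set]
\label{thm:ccs}
For every $u\in SBD(B_1)$ with $e(u)\in L^2$ and $\hn(J_u)<+\infty$ there is $w\in H^1(B_1;\R^n)$ such that
$$
|\{u\ne w\}|\le C\,\hn(J_u)^{\frac n{n-1}},\qquad\|e(w)\|_2\le C\|e(u)\|_2,
$$
where $C$ depends only on $n$.
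\end{theorem}

\subsection{Minkowski content}
We use the following criterion, which is \cite[Theorem 2.104]{AFP}.

\begin{theorem}[\bf Minkowski content of rectifiable sets]
\label{thm:mink}
Let $K\subset\R^n$ be compact and countably $\hn$-rectifiable. Suppose that there are $c>0$ and a Radon measure $m\ll\hn$ with $m(B_r(x))\ge cr^{n-1}$ for all $x\in K$ and $0<r<1$. Then
\begin{equation}
\label{eq:mink}
\lim_{r\to0^+}\frac{|\{\dist(\cdot,K)\le r\}|}{2r}=\hn(K).
\end{equation}
\end{theorem}

\subsection{Phase fields in one dimension}
Fix $V\in C^1([0,1])$ with
$$
V>0\ \text{ on }[0,1),\qquad V(1)=0,\qquad4\int_0^1\sqrt{V(t)}\,dt=1.
$$
This includes the two usual choices $(1-v)^2/4$ and $9(1-v)/64$. The following facts are classical (see \cite{AT} and \cite[Chapter 3]{Br}).

\begin{proposition}[\bf One-dimensional estimates]
\label{prop:1d}
\leavevmode
\begin{itemize}
\item[(a)] Let $a>0$ and $\eps_k\to0^+$. Let $\varphi_k,\psi_k$ be $H^1$ functions on a bounded interval, with $0\le\psi_k\le1$ and $\varphi_k\to\varphi$ in $L^1$. If
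$$
\ell:=\liminf_k\int\left[a\psi_k^2|\varphi_k'|^2+\frac{V(\psi_k)}{\eps_k}+\eps_k|\psi_k'|^2\right]dt<+\infty,
$$
then $\varphi\in SBV$ and $a\int|\varphi'|^2\,dt+\#J_\varphi\le\ell$.
\item[(b)] For every $\delta>0$ there are $T>0$ and a smooth function $\psi:[0,+\infty)\to[0,1]$ with $\psi(0)=0$, $\psi=1$ on $[T,+\infty)$ and $2\int_0^T[V(\psi)+|\psi'|^2]\,dt\le1+\delta$.
\end{itemize}
\end{proposition}

\section{Admissible displacements and associated energies}
\label{sec:adm}

\subsection{Family of admissible displacements}
We first make the constraint \eqref{eq:modeI} precise.

\begin{definition}[\bf Displacements with normal opening]
Given an open set $U\subseteq\R^n$, we set
$$
\As(U):=\left\{u\in SBD_{loc}(U)\cap L^2_{loc}(U;\R^n):\ |e(u)|\in L^2(U),\ \hn(J_u)<+\infty,\ E^ju\ge0\right\}.
$$
\end{definition}

Since $(a\odot\nu)\xi\cdot\xi=(a\cdot\xi)(\nu\cdot\xi)$, for a unit vector $\nu$ we have $a\odot\nu\ge0$ exactly when $a$ is a nonnegative multiple of $\nu$. Thus $E^ju\ge0$ is equivalent to \eqref{eq:modeI}.

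\begin{remark}
\label{rem:cone}
{\rm
The set $\As(U)$ is a convex cone which contains $H^1(U;\R^n)$. If $\varphi$ is smooth, then
$$
e(\varphi u)=\varphi\,e(u)+\nabla\varphi\odot u,\qquad E^j(\varphi u)=\varphi\,E^ju.
$$
Hence, for $u\in\As(U)$ and $\varphi\in C^\infty_c(U;[0,1])$, we have $(1-\varphi)u\in\As(U)$, and $\varphi u$ extended by zero belongs to $\As(\R^n)$. These operations create no new jump points.
}
\end{remark}

\subsection{Boundary conditions}
Let $\Om\subset\R^n$ be a bounded open set with Lipschitz boundary, and let $g\in H^1(\R^n;\R^n)$. To impose the datum $g$, we take a bounded open set $\Om'\supseteq\Om$ and prescribe $u=g$ on $\Om'\setminus\Om$. The Dirichlet part of the boundary is then $\Om'\cap\partial\Om$, and we call $\Sigma$ its closure. We assume that for every point of $\partial\Om$ there are an open neighbourhood $N$ and a vector $\xi$ such that
\begin{equation}
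\label{eq:geom}
(\Omb\cap N)+t\xi\subset\Om',\qquad(\Sigma\cap N)+t\xi\subset\Om'\setminus\Omb\qquad\text{for all small }t>0.
\end{equation}

\begin{remark}
\label{rem:geom}
{\rm
Condition \eqref{eq:geom} holds for every Lipschitz set $\Om$ in the free case $\Om'=\Om$, with $\xi$ pointing inwards, and in the clamped case $\Omb\subset\Om'$, with $\xi$ pointing outwards. It also holds for a cylinder with a Lipschitz cross-section $D\subset\R^{n-1}$ held at its two ends, that is, for
\begin{equation}
\label{eq:cyl}
\Om=D\times(-L,L),\qquad\Om'=D\times(-L-1,L+1).
\end{equation}
At an edge one adds an inward horizontal vector and an outward vertical one.
}
\end{remark}

\subsection{Energies}
Let $W(M)=\frac12\CC M:M$ be a positive definite quadratic form on symmetric matrices. We consider continuous functions $W_\pm\ge0$ such that, for some $c_1,c_2>0$,
\begin{equation}
\label{eq:split}
W_++W_-=W,\qquad c_1|M_-|^2\le W_-(M)\le c_2|M_-|^2.
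\end{equation}
The spectral split \eqref{eq:miehe} satisfies \eqref{eq:split} because $(\tr M)_-\le\sqrt n\,|M_-|$. The no-tension split \eqref{eq:notension} satisfies it because $W(M)$ is comparable to $|M|^2$. On the residual stiffness we assume
\begin{equation}
\label{eq:eta}
\eta_\eps\ge0,\qquad\eta_\eps/\eps\to0\quad\text{as }\eps\to0^+.
\end{equation}
\par
The energy $\F_\eps(u,v)$ is given by \eqref{eq:Feps} when
$$
u\in H^1(\Om';\R^n),\quad v\in H^1(\Om';[0,1]),\quad u=g\text{ and }v=1\text{ a.e. on }\Om'\setminus\Om,
$$
and it equals $+\infty$ otherwise. The limit energy is defined on
$$
\As_g:=\{u\in\As(\Om'):\ u=g\text{ a.e. on }\Om'\setminus\Om\}
$$
by
$$
\F(u):=\int_\Om W(e(u))\,dx+\hn(J_u).
$$
The jump set is taken in $\Om'$, so the body may detach from the Dirichlet boundary, again subject to \eqref{eq:modeI}. Finally, with each $u\in\As(U)$ we associate the finite measure
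$$
\G(u,A):=\int_AW(e(u))\,dx+\hn(J_u\cap A),\qquad A\subseteq U\text{ Borel}.
$$

\section{The sharp crack limit and the main results}
\label{sec:main}
Our first theorem identifies the limit of the phase-field energies.

\begin{theorem}[\bf The sharp crack limit]
\label{thm:main}
Assume \eqref{eq:geom}, \eqref{eq:split} and \eqref{eq:eta}. As $\eps\to0^+$, the functionals $\F_\eps$ $\Gamma$-converge in $L^2(\Om';\R^n)\times L^2(\Om')$ to
$$
(u,v)\mapsto
\begin{cases}
\F(u)&\text{if }u\in\As_g\text{ and }v=1\text{ a.e.},\\
+\infty&\text{otherwise}.
\end{cases}
$$
\end{theorem}

The second one describes the equilibria of a clamped body.

\begin{theorem}[\bf Convergence of minimizers and closedness of the crack]
\label{thm:min}
Assume \eqref{eq:split} and \eqref{eq:eta}. Let $\Omb\subset\Om'$ and $b\in L^\infty(\Om;\R^n)$.
\begin{itemize}
\item[(a)] The problem
\begin{equation}
\label{eq:minpb}
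\min_{u\in\As_g}\left\{\F(u)-\int_\Om b\cdot u\,dx\right\}
\end{equation}
has a solution, and its value is the limit of $\inf_{(u,v)}\{\F_\eps(u,v)-\int_\Om b\cdot u\,dx\}$ as $\eps\to0^+$. If $\eps_k\to0^+$ and $(u_k,v_k)$ attains the corresponding infimum up to an error tending to zero, then a subsequence converges in $L^2$ to $(u,1)$, where $u$ solves \eqref{eq:minpb}.
\item[(b)] For every solution $u$ of \eqref{eq:minpb} there is a relatively closed set $K\subset\Om$ such that
$$
\hn\big(K\Delta(J_u\cap\Om)\big)=0,\qquad u\in H^1_{loc}(\Om\setminus K;\R^n),\qquad-\diver\CC e(u)=b\ \text{ in }\Om\setminus K.
$$
\end{itemize}
\end{theorem}

\begin{remark}
{\rm
A sliding displacement such as $e_11_{\{x_n>0\}}$ violates \eqref{eq:modeI}, so $\F_\eps$ diverges along every sequence which approximates it. The spectral split therefore does not approximate frictionless contact. Note also that, without the constraint, the infimum in \eqref{eq:minpb} would be $-\infty$ for every $b\ne0$, since one could cut out a small ball and translate it.
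}
\end{remark}

\section{Some technical results}
\label{sec:tech}

\subsection{Fields whose strain is bounded from below}
Let $z\in L^1_{loc}(U;\R^n)$ and $0\le f\in L^2(U)$. We write $Ez\ge-fI$ if the distribution $Ez\,\xi\cdot\xi+f$ is nonnegative for every unit vector $\xi$. Every $z\in\As(U)$ has this property with $f=|e(z)|$.
\par
If $Ez\ge-fI$, then by polarization $Ez+fI$ is a positive semidefinite Radon measure. Thus $z\in BD_{loc}(U)$, and the singular part of $Ez$ is positive semidefinite. Since the variation of $Ez+fI$ is bounded by its trace, an integration by parts gives
\begin{equation}
\label{eq:bdloc}
\int_U\varphi\,d|Ez|\le\int_U|\nabla\varphi||z|\,dx+2n\int_U\varphi f\,dx\qquad\text{for }0\le\varphi\in C^1_c(U).
\end{equation}
This use of the trace is familiar from the theory of masonry structures (see \cite{GG}). The next estimate applies at points which see the zero set of $z$ in every direction.

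\begin{lemma}[\bf Pointwise bound]
\label{lem:point}
Let $U$ be open, bounded and convex, and let $Ez\ge-fI$ in $U$. Let $A\subseteq U$ be measurable, and suppose that for some $\delta>0$
\begin{equation}
\label{eq:see}
|\{y\in U:\ z(y)=0,\ (y-x)\cdot d\ge\delta\}|\ge\delta\qquad\text{for all $x\in A$ and all unit vectors $d$}.
\end{equation}
Then
\begin{equation}
\label{eq:point}
|z(x)|\le C\int_U\frac{f(y)}{|x-y|^{n-1}}\,dy\quad\text{for a.e. }x\in A,\qquad\|z\|_{L^q(A)}\le C\|f\|_{L^2(U)},
\end{equation}
where $C$ depends only on $n$, $\delta$ and the diameter $\ell$ of $U$.
\end{lemma}

\begin{proof}
Extend $f$ by zero. We first check that
\begin{equation}
\label{eq:mono}
(z(x)-z(y))\cdot(y-x)\le|y-x|\int_{[x,y]}f\,d{\mathcal H}^1\qquad\text{for a.e. }(x,y)\in U\times U.
\end{equation}
On the convex set $\{x\in U:\dist(x,\partial U)>s\}$ we have $e(z*\rho_s)\ge-(f*\rho_s)I$. Integration along segments gives \eqref{eq:mono} there for $z*\rho_s$ and $f*\rho_s$. Now for $h\in L^1(\R^n)$ and $t\in[0,1]$
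$$
\int_U\int_U|h((1-t)x+ty)|\,dx\,dy\le2^n|U|\,\|h\|_1,
$$
because either $t$ or $1-t$ is at least $1/2$. Taking $h=f*\rho_s-f$, we see that the line integrals converge in $L^1(U\times U)$ as $s\to0$. Passing to a subsequence which converges a.e., we get \eqref{eq:mono}.
\par
Fix $x\in A$ such that $z(x)\ne0$ and \eqref{eq:mono} holds for a.e. $y$. We integrate \eqref{eq:mono} over the set in \eqref{eq:see} with $d=z(x)/|z(x)|$. In polar coordinates centred at $x$, this gives
$$
\delta^2|z(x)|\le\ell\int_U\int_{[x,y]}f\,d{\mathcal H}^1\,dy\le\frac{\ell^{n+1}}n\int_{\partial B_1}\int_0^{+\infty}f(x+t\xi)\,dt\,d\hn(\xi)=\frac{\ell^{n+1}}n\int_U\frac{f(y)}{|x-y|^{n-1}}\,dy.
$$
The $L^q$ bound follows from Young's convolution inequality, since $|x|^{1-n}\in L^p(B_\ell)$ for $p=\frac{2n}{2n-1}$, and $1+\frac1q=\frac1p+\frac12$.
\end{proof}

\begin{lemma}[\bf Fields with compact support]
\label{lem:compsupp}
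Let $z\in L^1(\R^n;\R^n)$ vanish outside $B_R$ and satisfy $Ez\ge-fI$ in $\R^n$. Then, with $C=C(n,R)$,
\begin{equation}
\label{eq:coerc}
\|z\|_q+|Ez|(\R^n)\le C\|f\|_2
\end{equation}
and
\begin{equation}
\label{eq:visc}
\int_{\R^n}|e(z*\rho_s)|^2\,dx\le\frac Cs\|f\|_2^2\qquad\text{for }0<s<1.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:see} holds with $U=B_{3R}$ and $A=B_R$, as one sees by taking $y\in B_{R/2}(\frac52Rd)$. So \eqref{eq:coerc} follows from \eqref{eq:point} and from \eqref{eq:bdloc} with $\varphi=1$ near $\overline B_R$.
\par
The Bessel kernel of order one is positive, and it is bounded from below by a positive multiple of $|x|^{1-n}$ on $B_{4R}$. Convolution with it maps $L^2(\R^n)$ boundedly into $H^1(\R^n)$ (see \cite[Chapter V]{St}). By the pointwise bound in \eqref{eq:point}, there is therefore a function $\Phi$ with
$$
|z|\le\Phi\ \text{ a.e. in }\R^n,\qquad\|\Phi\|_{H^1(\R^n)}\le C\|f\|_2.
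$$
Set $f_s:=f*\rho_s$ and $p:=\diver(z*\rho_s)+nf_s\in L^2(\R^n)$. As $p$ is the trace of the positive semidefinite matrix $e(z*\rho_s)+f_sI$, we have
$$
|e(z*\rho_s)|\le p+\sqrt n\,f_s,\qquad0\le p\le\Phi*|\nabla\rho_s|+nf_s.
$$
Moreover $\|p\|_{H^{-1}}\le\|z\|_2+n\|f\|_2\le C\|f\|_2$, while $\|\Phi*|\nabla\rho_s|\|_{H^1}\le Cs^{-1}\|f\|_2$. Hence
$$
\|p\|_2^2\le\int_{\R^n}p\,(\Phi*|\nabla\rho_s|+nf_s)\,dx\le\frac Cs\|f\|_2^2+n\|f\|_2\|p\|_2,
$$
which implies \eqref{eq:visc}.
\end{proof}

\begin{lemma}[\bf Control on the exceptional set]
\label{lem:small}
There are $c,C>0$, depending only on $n$, with the following property. If $u\in\As(B_1)\cap SBD(B_1)$ and $\hn(J_u)\le c$, then the function $w$ of Theorem \ref{thm:ccs} satisfies
$$
\|u-w\|_{L^2(B_{3/4})}\le C\,\hn(J_u)^{\frac1{2(n-1)}}\|e(u)\|_{L^2(B_1)}.
$$
\end{lemma}

\begin{proof}
The field $z:=u-w$ satisfies $Ez\ge-fI$ with $f:=|e(u)-e(w)|$, and $\|f\|_2\le C\|e(u)\|_2$. If $c$ is small, then $|\{z\ne0\}|\le\frac12|B_{1/16}|$. Taking $y\in B_{1/16}(x+d/8)$, we obtain \eqref{eq:see} with $U=B_1$, $A=B_{3/4}$ and $\delta=\delta(n)$. By H\"older's inequality and \eqref{eq:point},
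$$
\|z\|_{L^2(B_{3/4})}\le|\{z\ne0\}|^{\frac1{2n}}\|z\|_{L^q(B_{3/4})}\le C\,\hn(J_u)^{\frac1{2(n-1)}}\|e(u)\|_2,
$$
as required.
\end{proof}

\subsection{Compactness and lower bounds}
We begin with sharp cracks.

\begin{proposition}[\bf Compactness of admissible displacements]
\label{prop:comp}
Let $u_k\in\As(\R^n)$ vanish outside a fixed ball, with $\sup_k\G(u_k,\R^n)<+\infty$. Then there is $u\in\As(\R^n)$ such that, along a subsequence, $u_k\to u$ strongly in $L^2$, $e(u_k)\weak e(u)$ weakly in $L^2$, and
$$
\hn(J_u\cap U)\le\liminf_k\hn(J_{u_k}\cap U)\qquad\text{for every open set }U.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:coerc} the sequence is bounded in $BD(\R^n)$ and in $L^q$. A subsequence therefore converges in $L^1$, and also in $L^2$ since $q>2$. The other assertions follow from Theorem \ref{thm:bcdm}, applied in a larger ball and in its intersection with $U$. The inequality $E^ju_k\ge0$ is preserved by weak* convergence.
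\end{proof}

The lower bound for the phase-field energies is obtained by the usual slicing method (compare \cite{Ch,Iu,CCF}).

\begin{proposition}[\bf Lower bound]
\label{prop:liminf}
Assume \eqref{eq:split}. Let $\eps_k\to0^+$, let $u_k\to u$ in $L^2_{loc}(\Om';\R^n)$, and let $\sup_k\F_{\eps_k}(u_k,v_k)<+\infty$. Then $v_k\to1$ in $L^2(\Om')$, $u\in\As_g$, and
$$
\F(u)\le\liminf_k\F_{\eps_k}(u_k,v_k).
$$
\end{proposition}

\begin{proof}
Since $\int V(v_k)\,dx\le C\eps_k$ and $0\le v_k\le1$, we have $v_k\to1$ in $L^2(\Om')$. Also $u=g$ on $\Om'\setminus\Om$. Consider the measures
$$
m_k:=\left[\eps_k^{-1}V(v_k)+\eps_k|\nabla v_k|^2\right]\leb\lfloor\Om.
$$
The first integrand in \eqref{eq:Feps} is bounded from below both by $v^2W(e(u))$ and by $c_1|e(u)_-|^2$. After extracting a subsequence which realizes the lower limit, we may thus assume that
$$
v_ke(u_k)\weak\Xi,\qquad|e(u_k)_-|\weak f\qquad\text{weakly in }L^2(\Om'),
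$$
and that $m_k\to m$ weakly* as measures on $\R^n$.

\step{Step 1: The constraint.} Passing to the limit in $e(u_k)\ge-|e(u_k)_-|I$, we get $Eu\ge-fI$. So $u\in BD_{loc}(\Om')$, and the singular part of $Eu$ is positive semidefinite.
\par
Fix a ball $B\subset\subset\Om'$, a unit vector $\xi$, and numbers $a>0$ and $c\in\R$. Every subsequence has a further subsequence along which almost all the slices in $B$ with direction $\xi$ converge in $L^1$. We apply Proposition \ref{prop:1d}(a) to $(u_k)^\xi_y(t)-ct$ and $v_k(y+t\xi)$, and use Fatou's lemma. This shows first that almost all the slices of $u$ are in $SBV$. Hence $u\in SBD_{loc}(\Om')$ and $E^ju\ge0$. In particular $[u]$ is parallel to $\nu_u$, so the restriction $[u]\cdot\xi\ne0$ can be dropped in \eqref{eq:slice}. The integrated inequality then reads
\begin{equation}
\label{eq:sliced}
a\int_B|e(u)\xi\cdot\xi-c|^2\,dx+\int_{J_u\cap B}|\nu_u\cdot\xi|\,d\hn\le\liminf_k\left[a\int_Bv_k^2|e(u_k)\xi\cdot\xi-c|^2\,dx+m_k(B)\right].
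\end{equation}

\step{Step 2: The surface term.} Letting $a\to0$ in \eqref{eq:sliced}, we find $\int_{J_u\cap B}|\nu_u\cdot\xi|\,d\hn\le m(\overline B)$. So $\hn\lfloor J_u$ is locally finite in $\Om'$. By Besicovitch's differentiation theorem, the density of $m$ with respect to this measure is a.e. at least $|\nu_u\cdot\xi|$. Letting $\xi$ range over a countable dense set, we see that it is at least $1$. Therefore
$$
\hn(J_u)\le m(\R^n)\le\liminf_km_k(\Om).
$$

\step{Step 3: The bulk term.} Divide \eqref{eq:sliced} by $a$, let $a\to+\infty$ and expand the squares. Since $v_k\to1$ in $L^2$, the terms in $c^2$ cancel, and we are left with
$$
2c\int_B(\Xi-e(u))\xi\cdot\xi\,dx\le\sup_k\int_Bv_k^2|e(u_k)|^2\,dx\qquad\text{for every }c\in\R.
$$
The integral on the left must vanish for all $B$ and $\xi$, so $e(u)=\Xi\in L^2(\Om')$. Thus $u\in\As_g$, and by convexity
$$
\int_\Om W(e(u))\,dx\le\liminf_k\int_\Om v_k^2W(e(u_k))\,dx.
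$$
Adding the inequality of Step 2 completes the proof.
\end{proof}

\subsection{Cracks of almost minimizers}
The following notion covers both problem \eqref{eq:minpb} and the penalized problems used below.

\begin{definition}[\bf $\Lambda$-minimizers]
Let $\Lambda\ge0$. We say that $u\in\As(U)$ is a $\Lambda$-minimizer in $U$ if
$$
\G(u,B)\le\G(u',B)+\Lambda\int_B|u-u'|\,dx
$$
for every ball $B\subset\subset U$ and every $u'\in\As(U)$ which agrees with $u$ outside a compact subset of $B$.
\end{definition}

The proof of the next lemma follows the pattern of \cite{DCL}. Lemma \ref{lem:small} takes the place of the truncations used there.

\begin{lemma}[\bf Decay of the energy]
\label{lem:decay}
There is $C_0=C_0(n,W)$ such that for every $\tau\in(0,\frac14)$ one can find $\theta=\theta(n,W,\tau)>0$ with the following property. If $u$ is a $\Lambda$-minimizer in $U$, $B_r(x)\subset\subset U$, and
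$$
\G(u,B_r(x))\le\theta r^{n-1},\qquad\Lambda^2r^{n+2}\le\theta\,\G(u,B_r(x)),
$$
then $\G(u,B_{\tau r}(x))\le C_0\tau^n\G(u,B_r(x))$.
\end{lemma}

\begin{proof}
By Korn's inequality and the interior estimates for elliptic systems with constant coefficients, there is $C_1=C_1(n,W)>0$ such that every $H^1$ solution of $\diver\CC e(w)=0$ in $B_{1/2}$ satisfies
\begin{equation}
\label{eq:elliptic}
\int_{B_\tau}W(e(w))\,dx\le C_1\tau^n\int_{B_{1/2}}W(e(w))\,dx\qquad\text{for }0<\tau<\tfrac14.
\end{equation}
Set $C_0:=2C_1$. Suppose that for some $\tau$ the statement fails along a sequence $\theta_k\to0$, with data $u_k$, $\Lambda_k$, $x_k$, $r_k$. Then $G_k:=\G(u_k,B_{r_k}(x_k))>0$.

\step{Step 1: Blow-up.} Define on $B_1$
$$
z_k(y):=\left(\frac{r_k^{n-2}}{G_k}\right)^{1/2}u_k(x_k+r_ky),\qquad m_k:=W(e(z_k))\leb+\gamma_k\hn\lfloor J_{z_k},
$$
where $\gamma_k:=r_k^{n-1}/G_k\ge1/\theta_k$. We have
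\begin{equation}
\label{eq:contr}
m_k(B_1)=1,\qquad m_k(B_\tau)>C_0\tau^n,
\end{equation}
and so $\hn(J_{z_k})\le\theta_k$. For the energy with toughness $\gamma_k$, the field $z_k$ satisfies the minimality inequality with $\Lambda_k$ replaced by
$$
\Lambda_kr_k^{(n+2)/2}G_k^{-1/2}\le\theta_k^{1/2}.
$$
\par
Let $w_k$ be associated with $z_k$ by Theorem \ref{thm:ccs}. Subtracting the same infinitesimal rigid motion from $z_k$ and $w_k$, we may assume that $w_k$ is bounded in $H^1(B_1;\R^n)$. Along a subsequence, $w_k\weak w$ weakly in $H^1$ and $m_k\to m$ weakly* in $B_1$. Lemma \ref{lem:small} gives
\begin{equation}
\label{eq:strong}
z_k\to w\qquad\text{strongly in }L^2(B_{3/4};\R^n).
\end{equation}
The difference $e(z_k)-e(w_k)$ is bounded in $L^2$ and vanishes outside a set whose measure tends to zero. Hence $e(z_k)\weak e(w)$ weakly in $L^2(B_1)$, and by convexity
\begin{equation}
\label{eq:mlower}
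m\ge W(e(w))\leb\qquad\text{as measures on }B_1.
\end{equation}

\step{Step 2: Comparison.} Fix $t\in(\frac12,\frac34)$ with $m(\partial B_t)=0$, and let $h\in H^1(B_1;\R^n)$ agree with $w$ outside $B_t$. For $t<t'<\frac34$, take $\varphi\in C^\infty_c(B_{t'};[0,1])$ with $\varphi=1$ on $B_t$, and set $A:=\overline B_{t'}\setminus B_t$.
\par
By Remark \ref{rem:cone}, the field $\varphi h+(1-\varphi)z_k$ is an admissible competitor. Up to a negligible set, its jump set is contained in $J_{z_k}\setminus B_t$. Therefore
\begin{multline*}
m_k(B_{t'})\le\int_{B_t}W(e(h))\,dx+Cm_k(A)+C\int_A|e(w)|^2\,dx\\
+C\|\nabla\varphi\|_\infty^2\int_A|z_k-w|^2\,dx+\theta_k^{1/2}\int_{B_{3/4}}|h-z_k|\,dx,
\end{multline*}
with $C=C(W)$. By \eqref{eq:strong}, the last two terms tend to zero. Letting first $k\to+\infty$ and then $t'\to t$, and recalling \eqref{eq:mlower}, we obtain
$$
\int_{B_t}W(e(w))\,dx\le m(B_t)\le\int_{B_t}W(e(h))\,dx.
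$$
As $h$ is arbitrary, $\diver\CC e(w)=0$ in $B_t$. The choice $h=w$ shows that equality holds in \eqref{eq:mlower} on $B_t$. Since $m(B_1)\le1$, estimate \eqref{eq:elliptic} yields
$$
\limsup_km_k(B_\tau)\le m(\overline B_\tau)\le C_1\tau^n,
$$
which contradicts \eqref{eq:contr}.
\end{proof}

\begin{theorem}[\bf Closedness of the crack]
\label{thm:closed}
Let $u$ be a $\Lambda$-minimizer in $U$. There are $\theta,r_0>0$ and a relatively closed set $S\subset U$ such that $\hn(S\Delta J_u)=0$, $u\in H^1_{loc}(U\setminus S;\R^n)$, and
\begin{equation}
\label{eq:dlb}
\G(u,\overline B_r(x))\ge\theta r^{n-1}\qquad\text{whenever }x\in S,\ 0<r\le r_0,\ \overline B_r(x)\subset U.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\tau\in(0,\frac14)$ with $C_0\tau^{1/2}\le1$. Let $\theta$ be given by Lemma \ref{lem:decay}, and let $r_0>0$ satisfy $\Lambda^2r_0^3\le\theta^2\tau^{n-1/2}$. Define $O$ as the set of points $x$ for which there is $0<r\le r_0$ with $\overline B_r(x)\subset U$ and $\G(u,\overline B_r(x))<\theta r^{n-1}$. The set $O$ is open, and $S:=U\setminus O$ satisfies \eqref{eq:dlb}.
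\par
Let $x\in O$, let $r$ be as above, and put $s_j:=\tau^jr$. We claim that
\begin{equation}
\label{eq:iter}
\G(u,B_{s_j}(x))\le\theta\tau^{j/2}s_j^{n-1}\qquad\text{for every }j\ge0.
\end{equation}
This holds for $j=0$; assume it for some $j$. If $\Lambda^2s_j^{n+2}\le\theta\,\G(u,B_{s_j}(x))$, then Lemma \ref{lem:decay} gives it for $j+1$, because $C_0\tau^n\le\tau^{n-1/2}$. Otherwise
$$
\G(u,B_{s_{j+1}}(x))\le\G(u,B_{s_j}(x))\le\theta^{-1}\Lambda^2s_j^{n+2}\le\theta\tau^{n-1/2}\tau^{3j}s_j^{n-1}\le\theta\tau^{(j+1)/2}s_{j+1}^{n-1}.
$$
This proves \eqref{eq:iter}.
\par
A rectifiable set of finite measure has density one at $\hn$-almost all of its points. So \eqref{eq:iter} implies $\hn(J_u\cap O)=0$, and Korn's inequality gives $u\in H^1_{loc}(O;\R^n)$. On the other hand, by \eqref{eq:dlb} and \cite[Theorem 2.56]{AFP}, we have $\hn(A)\le C\G(u,A)$ for every Borel set $A\subseteq S$. In particular $\hn(S)<+\infty$, so that $|S|=0$. It follows that $\hn(S\setminus J_u)\le C\G(u,S\setminus J_u)=0$.
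\end{proof}

\begin{remark}
{\rm
Estimate \eqref{eq:dlb} involves the whole energy. In unconstrained problems one passes to a bound for the area alone by means of the inequality $\G(u,B_r)\le Cr^{n-1}$, which is obtained by cutting out a ball. That competitor is not admissible here. However, \eqref{eq:dlb} is all that Theorem \ref{thm:mink} requires.
}
\end{remark}

\subsection{Approximation through closed cracks}
We can now carry out the penalization scheme of \cite{BrCh} and \cite[Section 5.3]{GP} in the class $\As$.

\begin{theorem}[\bf Density of closed cracks]
\label{thm:approx}
Let $u\in\As(\R^n)$ have compact support in a bounded open set $U$. Then there are fields $u_k\in\As(\R^n)$ with compact support in $U$, and compact rectifiable sets $K_k\subset U$, such that:
\begin{itemize}
\item[(a)] $u_k\in H^1_{loc}(\R^n\setminus K_k;\R^n)$, and $K_k$ satisfies \eqref{eq:mink};
\item[(b)] $u_k\to u$ and $e(u_k)\to e(u)$ strongly in $L^2$, and $\hn(K_k\Delta J_u)\to0$.
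\end{itemize}
\end{theorem}

\begin{proof}
Fix a ball $B$ with $U\subset\subset B$, and $\zeta\in C^\infty_c(U;[0,1])$ with $\zeta=1$ near $\supp u$. Since $J_u$ has density one at almost all of its points, Egorov's theorem provides compact sets $H_k\subseteq J_u$ and constants $a_k>0$ with
\begin{equation}
\label{eq:Hk}
\hn(J_u\setminus H_k)\le\frac1k,\qquad\hn(J_u\cap B_r(x))\ge a_kr^{n-1}\quad\text{for }x\in H_k,\ 0<r<1.
\end{equation}

\step{Step 1: The penalized problem.} Among the fields $z\in\As(\R^n)$ which vanish outside $B$, we minimize
$$
\mathscr P_k(z):=\int_{\R^n}W(e(z))\,dx+\hn(J_z\setminus H_k)+k\int_{\R^n}|z-u|\,dx.
$$
We have $\G(z,\R^n)\le\mathscr P_k(z)+\hn(J_u)$, and $\R^n\setminus H_k$ is open. So Proposition \ref{prop:comp} gives a minimizer $z_k$. Testing with $u$, we find
\begin{equation}
\label{eq:test}
\mathscr P_k(z_k)\le\int_{\R^n}W(e(u))\,dx+\frac1k.
\end{equation}
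Thus $z_k\to u$ in $L^1$. By Proposition \ref{prop:comp} again, $z_k\to u$ in $L^2$ and $e(z_k)\weak e(u)$ weakly in $L^2$. In view of \eqref{eq:test}, the lower semicontinuity of the elastic energy forces
\begin{equation}
\label{eq:conv}
\int_{\R^n}W(e(z_k))\,dx\to\int_{\R^n}W(e(u))\,dx,\qquad\hn(J_{z_k}\setminus H_k)\to0.
\end{equation}
As $W$ is a positive definite quadratic form, $e(z_k)\to e(u)$ strongly in $L^2$.

\step{Step 2: The closed crack.} The field $z_k$ is a $k$-minimizer in $B\setminus H_k$. Let $S_k$ be the set given by Theorem \ref{thm:closed}, and define
$$
u_k:=\zeta z_k,\qquad K_k:=(H_k\cup S_k)\cap\supp\zeta.
$$
The set $H_k\cup S_k$ is rectifiable and relatively closed in $B$, so $K_k$ is rectifiable and compact. The field $u_k$ belongs to $\As(\R^n)$ and to $H^1_{loc}(\R^n\setminus K_k;\R^n)$. Since $\zeta u=u$, Step 1 shows that $u_k\to u$ and $e(u_k)\to e(u)$ in $L^2$. Moreover $H_k\subseteq K_k\cap J_u$, so by \eqref{eq:Hk} and \eqref{eq:conv}
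$$
\hn(K_k\Delta J_u)\le\hn(S_k)+\hn(J_u\setminus H_k)\le\hn(J_{z_k}\setminus H_k)+\frac1k\to0.
$$

\step{Step 3: The Minkowski content.} Fix $k$, and consider the finite measure
$$
m:=\hn\lfloor J_u+\G(z_k,\cdot),
$$
which vanishes on $\hn$-negligible sets. Let $x\in K_k$ and $r<\min\{1,r_0,\dist(\supp\zeta,\partial B)\}$, where $r_0$ is the radius given by Theorem \ref{thm:closed} for $z_k$.
\par
If $\dist(x,H_k)\le r/2$, then $B_r(x)$ contains a ball of radius $r/2$ centred on $H_k$, and \eqref{eq:Hk} applies. If not, then $x\in S_k$ and $\overline B_{r/2}(x)\subset B\setminus H_k$, so \eqref{eq:dlb} applies. In both cases
$$
m(B_r(x))\ge\min\{a_k,\theta\}(r/2)^{n-1}.
$$
With a smaller constant, this bound extends to all $r<1$. By Theorem \ref{thm:mink}, $K_k$ satisfies \eqref{eq:mink}.
\end{proof}

The last lemma reduces the general situation to that of Theorem \ref{thm:approx}, by the usual method of local translations.

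\begin{lemma}[\bf Treatment of the boundary]
\label{lem:bdry}
Assume \eqref{eq:geom}. Let $u\in\As_g\cap L^2(\Om';\R^n)$ and $\delta>0$. Then there is $z\in\As(\R^n)$, with compact support disjoint from $\Sigma$, such that
$$
\|g+z-u\|_{L^2(\Om)}+\|e(g)+e(z)-e(u)\|_{L^2(\Om)}\le\delta,\qquad\hn(J_z)\le\hn(J_u)+\delta.
$$
\end{lemma}

\begin{proof}
Set $w:=u-g\in\As(\Om')$ and $m:=\hn\lfloor J_w$, so that $m(\R^n)=\hn(J_u)$. Condition \eqref{eq:geom} also holds near the points of $\Om$, with $\xi=0$. Take a cubic grid whose faces are $m$-negligible, and let $Q_i$ be the closed cubes which meet $\Omb$. If the grid is fine enough, each $Q_i$ lies in an open set $N_i$ for which \eqref{eq:geom} holds with some vector $\xi_i$. For $s$ small, the functions $\varphi_i:=1_{Q_i}*\rho_s$ satisfy
$$
\supp\varphi_i\subset N_i,\qquad\sum_i\varphi_i=1\ \text{ near }\Omb,\qquad\sum_im(\supp\varphi_i)<m(\R^n)+\delta.
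$$
\par
Let $t>0$ be small. By \eqref{eq:geom}, the compact sets $\supp\varphi_i\setminus(\Om'-t\xi_i)$ do not meet $\Omb$. Choose $\chi_t\in C^\infty_c(\R^n;[0,1])$ equal to $1$ near $\Omb$, with support disjoint from all these sets, and put
$$
z_t:=\sum_i\chi_t\,\varphi_i\,w(\cdot+t\xi_i).
$$
By Remark \ref{rem:cone}, $z_t\in\As(\R^n)$. It vanishes near $\Sigma$, by the second inclusion in \eqref{eq:geom} and because $w=0$ on the open set $\Om'\setminus\Omb$. In $\Om$ we have
$$
e(z_t)=\sum_i\left[\varphi_i\,e(w)(\cdot+t\xi_i)+\nabla\varphi_i\odot w(\cdot+t\xi_i)\right].
$$
Translations are continuous in $L^2$, so $z_t\to w$ and $e(z_t)\to e(w)$ in $L^2(\Om)$ as $t\to0$. Finally,
$$
\limsup_{t\to0}\hn(J_{z_t})\le\limsup_{t\to0}\sum_im(\supp\varphi_i+t\xi_i)\le\sum_im(\supp\varphi_i).
$$
It suffices to take $z:=z_t$ with $t$ small.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:min}}
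\label{sec:proof}
Once the crack is closed, a recovery sequence is obtained by convolution. As in \cite{CCF}, we use the fact that convolution preserves a one-sided bound on the strain.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\Gamma$-liminf inequality is contained in Proposition \ref{prop:liminf}. Fix a sequence $\eps\to0^+$, and let $\F''(u)$ be the $\Gamma$-limsup of $\F_\eps$ at $(u,1)$. We have to show that $\F''(u)\le\F(u)$ for all $u\in\As_g\cap L^2(\Om';\R^n)$.

\step{Step 1: Reduction to closed cracks.} Let $z\in\As(\R^n)$ have compact support disjoint from $\Sigma$. Let $K$ be a compact set disjoint from $\Sigma$, with $\hn(K)<+\infty$, such that \eqref{eq:mink} holds and $z\in H^1_{loc}(\R^n\setminus K;\R^n)$. It is enough to prove that
\begin{equation}
\label{eq:goal}
\F''(g+1_\Om z)\le\int_\Om W(e(g)+e(z))\,dx+\hn(K).
\end{equation}
Indeed, given $u$, we first apply Lemma \ref{lem:bdry}, and then Theorem \ref{thm:approx} with $U=B_R\setminus\Sigma$ and $R$ large. This produces pairs $(z_j,K_j)$ as above such that $g+1_\Om z_j\to u$ in $L^2(\Om';\R^n)$, and such that the upper limit of the right-hand sides of \eqref{eq:goal} is at most $\F(u)$. Since $\F''$ is lower semicontinuous, $\F''(u)\le\F(u)$ follows.

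\step{Step 2: The recovery sequence.} Let $s=s_\eps:=\sqrt{\eps(\eta_\eps+\eps^2)}$. By \eqref{eq:eta},
$$
s/\eps\to0,\qquad\eta_\eps/s\to0.
$$
Given $\delta>0$, take $\psi$ and $T$ from Proposition \ref{prop:1d}(b). With $d:=\dist(\cdot,K)$, define in $\Om$
$$
u_\eps:=g+z*\rho_s,\qquad v_\eps:=\psi\left(\frac{(d-s)_+}\eps\right),
$$
and set $(u_\eps,v_\eps):=(g,1)$ on $\Om'\setminus\Om$. If $K$ is empty, we take $v_\eps:=1$. For small $\eps$ we have $z*\rho_s=0$ and $v_\eps=1$ near $\Sigma$, so both functions belong to $H^1(\Om')$. They converge in $L^2$ to $g+1_\Om z$ and $1$ respectively.

\step{Step 3: The bulk energy.} In $\Om$ we can write
$$
e(u_\eps)=M_\eps+P_\eps,\qquad M_\eps:=e(g)+e(z)*\rho_s,\qquad P_\eps:=(E^jz)*\rho_s\ge0.
$$
The measure $E^jz$ is concentrated on $K$, so $P_\eps=0$ on $\{d>s\}$. On $\{d\le s\}$ we have $v_\eps=0$ and $|(M_\eps+P_\eps)_-|\le|M_\eps|$. By \eqref{eq:split}, the first integral in \eqref{eq:Feps} is therefore at most
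$$
\int_\Om W(M_\eps)\,dx+c_2\int_{\Om\cap\{d\le s\}}|M_\eps|^2\,dx+\eta_\eps\int_\Om W(e(u_\eps))\,dx.
$$
Now $M_\eps\to e(g)+e(z)$ strongly in $L^2$, and $|\{d\le s\}|\to0$. So the first term converges to the integral in \eqref{eq:goal}, and the second tends to zero. By \eqref{eq:visc}, the third is at most $C\eta_\eps(1+1/s)$, which also tends to zero.

\step{Step 4: The surface energy.} Set $h:=V(\psi)+|\psi'|^2$, a $C^1$ function which vanishes on $[T,+\infty)$, and $\omega(r):=|\{d\le r\}|$. Since $|\nabla d|\le1$, the second integral in \eqref{eq:Feps} is at most
$$
V(0)\frac{\omega(s)}\eps+\frac1\eps\int_{\{d>s\}}h\left(\frac{d-s}\eps\right)dx=V(0)\frac{\omega(s)}\eps-\int_0^Th'(t)\,\frac{\omega(s+\eps t)-\omega(s)}\eps\,dt,
$$
where we used Fubini's theorem. By \eqref{eq:mink} and $s/\eps\to0$, this converges to
$$
-2\hn(K)\int_0^Tt\,h'(t)\,dt=2\hn(K)\int_0^Th\,dt\le(1+\delta)\hn(K).
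$$
As $\delta$ is arbitrary, \eqref{eq:goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Since $\Omb\subset\Om'$, condition \eqref{eq:geom} holds and $\As_g\subset L^2(\Om';\R^n)$.

\step{Step 1: Convergence of minimizers.} Let $\F_\eps(u,v)<+\infty$. The field $z:=u-g$, extended by zero, belongs to $H^1(\R^n;\R^n)$ and satisfies $Ez\ge-fI$ with $f:=(|e(u)_-|+|e(g)|)1_\Om$. By \eqref{eq:coerc} and \eqref{eq:split},
\begin{equation}
\label{eq:equi}
\|z\|_q+|Ez|(\R^n)\le C\left(1+\F_\eps(u,v)^{1/2}\right),
\end{equation}
with $C$ independent of $\eps$. In particular
$$
\F_\eps(u,v)-\int_\Om b\cdot u\,dx\ge\frac12\F_\eps(u,v)-C.
$$
The infima are thus bounded from below, and testing with $(g,1)$ bounds them from above.
\par
Consequently $\F_{\eps_k}(u_k,v_k)$ is bounded for every sequence as in the statement. Then $v_k\to1$ in $L^2$, and by \eqref{eq:equi} the sequence $u_k$ is precompact in $L^2$. The load term is continuous in $L^2$. Point (a) now follows from Theorem \ref{thm:main} and the standard properties of $\Gamma$-convergence.

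\step{Step 2: The crack of a minimizer.} A solution $u$ of \eqref{eq:minpb} is a $\Lambda$-minimizer in $\Om$ with $\Lambda=\|b\|_\infty$, so Theorem \ref{thm:closed} provides the set $K$. Adding to $u$ an element of $C^\infty_c(\Om;\R^n)$ does not change its jump, and these variations give the equilibrium equation. This proves (b).
\end{proof}

\section{Specimens held by grips}
\label{sec:grips}
In the usual tension and shear tests, the displacement is prescribed at two ends of the specimen and the lateral boundary is free. Estimate \eqref{eq:coerc} is then unavailable. If the specimen is convex, Lemma \ref{lem:point} still gives compactness away from the lateral boundary, and no confining term has to be added to the energy.

\begin{theorem}[\bf Convergence of minimizers for a convex specimen]
\label{thm:grips}
Let $\Om$ and $\Om'$ be as in \eqref{eq:cyl}, with $D\subset\R^{n-1}$ open, bounded and convex. Assume \eqref{eq:split} and \eqref{eq:eta}. Then $\F$ attains its minimum on $\As_g$, and
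$$
\lim_{\eps\to0^+}\inf\F_\eps=\min_{\As_g}\F.
$$
If $\eps_k\to0^+$ and $\F_{\eps_k}(u_k,v_k)-\inf\F_{\eps_k}\to0$, then a subsequence of $u_k$ converges in $L^2_{loc}(\Om';\R^n)$ to a minimizer of $\F$. Every minimizer has the properties in Theorem \ref{thm:min}(b), with $b=0$.
\end{theorem}

\begin{proof}
We may assume that $0\in D$, and we write $x=(x',x_n)$.

\step{Step 1: Compactness.} Let $\F_{\eps_k}(u_k,v_k)$ be bounded. The fields $z_k:=u_k-g$ vanish on $\Om'\setminus\Om$ and satisfy $Ez_k\ge-f_kI$ in the convex set $\Om'$, with $f_k$ bounded in $L^2$.
\par
Fix $D_0\subset\subset D$ and set $\delta_0:=\min\{1,\dist(D_0,\partial D)\}$. Given $x\in A:=D_0\times(-L,L)$ and a unit vector $d=(d',d_n)$, consider the points $y=(x'+h,t)$ with
$$
|h|<\delta_0,\qquad h\cdot d'\ge\frac{\delta_0}2|d'|,\qquad L+\frac12<|t|<L+1,\qquad t\,d_n\ge0.
$$
They lie in $\Om'\setminus\Om$, they fill a set of measure at least $c(n)\delta_0^{n-1}$, and they satisfy
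$$
(y-x)\cdot d\ge\frac{\delta_0}2|d'|+\frac12|d_n|\ge\frac{\delta_0}2.
$$
So \eqref{eq:see} holds with $\delta$ independent of $k$. By \eqref{eq:point} and \eqref{eq:bdloc}, the sequence $z_k$ is bounded in $L^q_{loc}(\Om')$ and in $BD_{loc}(\Om')$. Hence $u_k$ is precompact in $L^2_{loc}(\Om';\R^n)$.

\step{Step 2: Upper bound.} We claim that
\begin{equation}
\label{eq:upper}
\limsup_{\eps\to0^+}\,\inf\F_\eps\le\F(u)\qquad\text{for every }u\in\As_g.
\end{equation}
Theorem \ref{thm:main} does not apply directly, because $u$ need not be square integrable near the lateral boundary. Let $z:=u-g$ and, for small $t>0$, define
$$
A_tx:=((1-t)x',(1+t)x_n),\qquad z_t(x):=A_tz(A_tx).
$$
The field $z_t$ is defined on $A_t^{-1}\Om'$, which contains $\Omb$ by convexity, and it vanishes near $\Sigma$. Since the map $M\mapsto A_tMA_t$ preserves positive semidefiniteness, we have $z_t\in\As(A_t^{-1}\Om')$, with
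$$
e(z_t)(x)=A_t\,e(z)(A_tx)\,A_t,\qquad J_{z_t}=A_t^{-1}J_z.
$$
It follows that $u_t:=g+1_\Om z_t$ belongs to $\As_g\cap L^2(\Om';\R^n)$, and that $\limsup_{t\to0}\F(u_t)\le\F(u)$. By Remark \ref{rem:geom}, Theorem \ref{thm:main} applies to $u_t$, and \eqref{eq:upper} follows by letting $t\to0$.

\step{Step 3: Conclusion.} Let $(u_k,v_k)$ be as in the statement. By \eqref{eq:upper} the energies are bounded, so by Step 1 a subsequence of $u_k$ converges in $L^2_{loc}$ to some $u$. Along it, Proposition \ref{prop:liminf} and \eqref{eq:upper} give $u\in\As_g$ and
$$
\F(u)\le\liminf_k\,\inf\F_{\eps_k}\le\limsup_k\,\inf\F_{\eps_k}\le\inf_{\As_g}\F.
$$
Thus $u$ is a minimizer, and the infima converge because the sequence $\eps_k$ was arbitrary. Finally, every minimizer is a $0$-minimizer in $\Om$, so Step 2 in the proof of Theorem \ref{thm:min} applies to it.
\end{proof}

\end{document}
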